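\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\sr}{\operatorname{sr}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\cc}{\operatorname{CC}}
\newcommand{\eps}{\epsilon}

\title{Approximate duality for many sets and the communication complexity of low-rank tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove approximate duality for any fixed number of sets. If the generalized inner product of $k$ vectors is biased on a product $A_1\times\dots\times A_k$ of subsets of $\F_2^n$, then it is constant on a large product of subsets. For constant bias the density obtained is $2^{-O_k(n^{1-c/k^2})}$, where $c>0$ is absolute, and the exponent cannot be lowered below $1-1/k$. As a consequence, every $\{0,1\}$-valued $k$-tensor of real rank $r$ has a deterministic $k$-party number-in-hand protocol of cost $O_k(r^{1-c/k^2})$.

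The proof combines the two-set theorem of Doron and Goodman with a new inequality, valid over every field, that bounds the slice rank of a multilinear form by its partition rank and the ranks of its flattenings. The protocol comes from a $k$-party version of the rank-splitting argument of Nisan and Wigderson.
\end{abstract}

\section{Introduction}

Ben-Sasson, Lovett and Zewi \cite{BLZ} showed that additive combinatorics can bound communication in terms of rank. Their tool was \emph{approximate duality}: a biased matrix of low rank over $\F_2$ has a large monochromatic rectangle. This paper establishes that principle for tensors of every order, with a power saving and without unproved assumptions. It then derives a sublinear bound on multiparty communication in terms of rank.

Our results concern three or more parties. They do not settle the log-rank conjecture, and they do not improve the known bounds for two parties.

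\subsection{Communication complexity and rank}

Let $f:X_1\times\dots\times X_k\to\{0,1\}$, where the sets $X_j$ are finite. In the \emph{number-in-hand} model, player $j$ knows only $x_j\in X_j$, and the players write bits on a shared board until $f(x)$ is determined. We write $\cc(f)$ for the least worst-case cost of a deterministic protocol.

A \emph{box} is a product of subsets of the $X_j$. Its \emph{density} is the fraction of all points that it contains. A \emph{cut} is a partition $\{I,I^c\}$ of $[k]$ into two nonempty parts. Each cut flattens $f$ into a matrix, whose real rank we denote by $\rk_I(f)$. The \emph{cut rank} $\rk(f)$ is the largest of these ranks, and it is at most the tensor rank of $f$.

For $k=2$, Lov\'asz and Saks \cite{LS} conjectured that $\cc(f)$ is polylogarithmic in $r=\rk(f)$. The conditional bound $O(r/\log r)$ of \cite{BLZ} was followed by Lovett's $O(\sqrt r\log r)$ \cite{Lov} and by the $O(\sqrt r)$ of Sudakov and Tomon \cite{ST}. The best lower bound is $\Omega(\log^2r)$ \cite{GPW,Pab}.

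Draisma, Kushilevitz and Weinreb \cite{DKW} formulated the conjecture for $k$ players and tensor rank. The trivial upper bound is $O(kr)$, since each player has at most $2^r$ inequivalent inputs. Two-party protocols do not transfer directly, because a message that a merged group of players sends for free may be expensive for its members to compute. We are not aware of an earlier $o(r)$ bound for any $k\ge3$.

\begin{thm}\label{thm:cc}
There is an absolute constant $c>0$ such that, for every $k\ge3$, every $\{0,1\}$-valued $k$-party function of cut rank at most $r$ satisfies
\[\cc(f)=O_k\big(r^{1-c/k^2}\big).\]
\end{thm}

\subsection{Approximate duality}

Approximate duality was introduced by Ben-Sasson and Zewi \cite{BZ}. For two sets, \cite{BLZ} obtained monochromatic rectangles of density $2^{-O(n/\log n)}$ from the polynomial Freiman--Ruzsa conjecture. That conjecture is now a theorem of Gowers, Green, Manners and Tao \cite{GGMT}. Building on it, Doron and Goodman \cite{DG} recently obtained a power saving for two sets (Theorem~\ref{thm:DG} below).

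Let $T:W_1\times\dots\times W_k\to\F_2$ be multilinear. We define its cut rank as above, now over $\F_2$. The basic example is the generalized inner product $\sum_{i\le n}x_{1,i}\cdots x_{k,i}$, whose cut rank is $n$. The \emph{bias} of a nonempty box $A=A_1\times\dots\times A_k$ is
\[D(A)=\Big|\E_{x\in A}(-1)^{T(x)}\Big|.\]
Logarithms are in base two. Our main result is the following.

\begin{thm}[Main]\label{thm:main}
There is an absolute constant $c>0$ such that the following holds for all $k\ge3$ and $n\ge2$, with $\theta=c/k^2$. Let $T$ be a $k$-linear form of cut rank at most $n$ on $\F_2$-spaces of dimension at most $n$. If $D(A)\ge\eps$, then $T$ is constant on a box $A'\subseteq A$ with
\[\log\frac{|A|}{|A'|}\le O_k\Big(n^{1-\theta}\big(\log\tfrac2\eps\big)^{\theta}(\log n)^{O_k(1)}\Big).\]
\end{thm}

For example, suppose that $T$ is nonconstant on every box whose sides have size at least $K$. Then $T$ has exponentially small bias on every box whose sides have size at least $K\cdot2^{n^{1-\theta/2}}$, provided $n$ is large.

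\begin{rem}
The square-root bound conjectured for two sets fails for three or more. Let $T$ be the generalized inner product, and let each $A_j$ consist of all vectors of weight $w=\lfloor n^{1-1/k}/2\rfloor$. Independent members of the $A_j$ share a coordinate with probability at most $n(w/n)^k\le2^{-k}$. Hence $D(A)\ge1/2$.

If $T$ is constant on $A'$, then taking differences shows that it vanishes on the product of the spaces $\spn(A'_j-A'_j)$. By Tao's lemma on the slice rank of diagonal tensors \cite{Tao}, one of these spaces has codimension at least $n/k$. When coordinates are independently $1$ with probability $p=w/n$, a coset of that space has probability at most $(1-p)^{n/k}$, while $A_j$ has probability at least $1/(n+1)$. So $|A'|/|A|\le(n+1)e^{-w/k}$.

The best exponent of $n$ therefore lies between $1-1/k$ and $1-c/k^2$. We do not determine it.
\end{rem}

\subsection{Slice rank and partition rank}

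For $k\ge4$, Theorem~\ref{thm:main} has content even when the $A_j$ are subspaces. Let $T$ be a $k$-linear form on $V_1\times\dots\times V_k$. Its \emph{slice rank} $\sr(T)$ is the least total codimension of subspaces $U_j\subseteq V_j$ such that $T$ vanishes on $\prod U_j$. Its \emph{partition rank} $\pr(T)$ is the least number of products $P(x_I)Q(x_{I^c})$ that sum to $T$, where $P,Q$ are multilinear and the cut may vary from term to term. The two ranks agree for $k\le3$.

Bias is known to imply small partition rank \cite{MZ}, but we need small slice rank. The form $\langle x,y\rangle\langle z,w\rangle$ shows that partition rank alone does not bound slice rank. Small cut rank closes the gap.

\begin{lem}[Main technical lemma]\label{lem:slice}
Over every field and for every $k\ge3$, each $k$-linear form on finite-dimensional spaces satisfies
\[\sr(T)\le O_k\Big(\rk(T)^{1-\frac1{k-2}}\,\pr(T)^{\frac1{k-2}}\Big).\]
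\end{lem}

For $k=4$ this is sharp. With vectors of length $K$, the form $\sum_{i\le R}\langle x_i,y_i\rangle\langle z_i,w_i\rangle$ has partition rank at most $R$ and cut rank at most $RK^2$. Its slice rank is $RK$, by additivity \cite{Gow}. Karam \cite{Kar} studied when bounds on several ranks of a tensor imply a bound on another. What we need here is a bound that is already smaller than $\rk(T)$ when $\pr(T)$ is only slightly smaller than $\rk(T)$.

\subsection{Proof overview}

\paragraph{Bounding slice rank.} Fix the first argument of $T$ to a vector $x$, obtaining a form $T_x$ of lower order. Any restriction that annihilates $T_x$ lowers the flattening ranks of $T$ by at least the flattening ranks of $T_x$. By induction, such a restriction is cheap compared with this gain whenever $T_x$ has large cut rank. When no such $x$ remains, a compression lemma for matrix spaces makes two overlapping cuts of $T$ small. Two such cuts force small slice rank.

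\paragraph{From sets to subspaces.} We split each $A_j$ into pieces whose iterated sums are spread over a subspace. H\"older's inequality carries the bias of $T$ over to these subspaces. This use of mixing follows Bourgain \cite{Bou} and Doron and Goodman \cite{DG}. Lemma~\ref{lem:slice} then lets us remove the terms of $T$ that involve the most players, while keeping the bias. After $k$ rounds, $T$ is constant.

\paragraph{From boxes to protocols.} As in \cite{BLZ}, low real rank supplies a biased box, and approximate duality supplies a monochromatic one. For two players, Nisan and Wigderson \cite{NW} observed that one side of a monochromatic rectangle has about half the rank. For $k$ players we replace rank by a weighted quantity, a dual form of Strassen's upper support functional \cite{Str}. We show that some single player can always reduce it.

\paragraph{Paper organization.} Section~\ref{sec:slice} proves Lemma~\ref{lem:slice}, Section~\ref{sec:duality} proves Theorem~\ref{thm:main}, and Section~\ref{sec:cc} proves Theorem~\ref{thm:cc}.

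\section{Slice rank of forms with small cut rank}\label{sec:slice}

In this section the field is arbitrary. A \emph{restriction} replaces some of the spaces $V_j$ by subspaces, and its \emph{cost} is their total codimension. Restrictions increase none of our ranks. Let $\Phi(T)$ be the sum of $\rk_I(T)$ over all cuts $\{I,I^c\}$, so that $\Phi(T)\le2^k\rk(T)$. For $x\in V_1$, let $T_x=T(x,\cdot,\dots,\cdot)$, with arguments indexed by $2,\dots,k$.

\paragraph{Linear algebra preliminaries.} The first claim compares the effect of a restriction on $T$ and on $T_x$.

\begin{claim}\label{clm:drop}
Let $T'$ be obtained by restricting $V_j$, where $j\ne1$. For every $x\in V_1$ and every nonempty $I\subseteq[k]\setminus\{1,j\}$,
\[\rk_I(T_x)-\rk_I(T'_x)\le\rk_{I\cup\{1\}}(T)-\rk_{I\cup\{1\}}(T').\]
Consequently, a restriction of $V_2,\dots,V_k$ that annihilates $T_x$ lowers $\Phi(T)$ by at least $\Phi(T_x)$.
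\end{claim}

\begin{proof}
Let $\mathcal R$ be the span of the forms obtained from $T$ by fixing the arguments in $I\cup\{1\}$. Let $\mathcal R_x\subseteq\mathcal R$ be the span of those for which the first argument is $x$. The two sides of the inequality are the dimensions of the kernel of the restriction map on $\mathcal R_x$ and on $\mathcal R$, respectively. This proves the inequality.

Each cut of $T_x$ has exactly one side $I$ that avoids $j$, and different choices of $I$ give different cuts of $T$. Summing gives $\Phi(T_x)-\Phi(T'_x)\le\Phi(T)-\Phi(T')$. Now restrict the spaces one at a time.
\end{proof}

The second claim is a variant of Flanders' theorem \cite{Fla}. We include a proof that works over small fields.

\begin{claim}\label{clm:compress}
Let $k\ge3$ and $j\neq1$. If $\rk_{\{j\}}(T_x)\le s$ for all $x\in V_1$, then a restriction of $V_j$ of cost at most $2s$ makes $\rk_{\{1,j\}}(T)\le2s$.
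\end{claim}

\begin{proof}
View the $T_x$ as a linear space of bilinear forms on $V_j\times Z$, where $Z=\bigotimes_{i\ne1,j}V_i$. Let $M$ be a member of maximum rank $m\le s$. Choose bases in which $M$ has an $m\times m$ identity block and is zero elsewhere.

Suppose that another member $N$ has rank $d$ on the product of the left and right kernels of $M$. Choose an invertible $d\times d$ submatrix of $N$ there. Let $S$ be its Schur complement in $N$, on the rows and columns of the identity block. Then
\[m\ge\operatorname{rank}N\ge d+\operatorname{rank}S,\qquad m\ge\operatorname{rank}(M+N)\ge d+\operatorname{rank}(\mathrm{Id}+S).\]
Adding these inequalities gives $d\le m/2$.

Thus passing to the two kernels, each of codimension $m$, halves the maximum rank. By iteration, all the $T_x$ vanish on some $U\times Z'$, where both codimensions are at most $2s$. After restricting $V_j$ to $U$, the flattening along $\{1,j\}$ vanishes on $Z'$. Its rank is therefore at most $2s$.
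\end{proof}

\paragraph{Two overlapping cuts.} These two claims already suffice when two suitable flattenings have small rank.

\begin{claim}\label{clm:two}
If $k\ge3$ and $\rk_{\{1,2\}}(T),\rk_{\{1,3\}}(T)\le m$, then $\sr(T)\le14m$.
\end{claim}

\begin{proof}
Suppose that some $x$ has $\rk_{\{3\}}(T_x)>m/4$. Since $\rk_{\{2\}}(T_x)\le\rk_{\{1,2\}}(T)\le m$, we can annihilate $T_x$ by restricting $V_2$ at cost at most $m$. By Claim~\ref{clm:drop}, this lowers $\rk_{\{1,3\}}(T)$ by more than $m/4$. So it can happen at most three times.

After these steps, Claim~\ref{clm:compress} makes $\rk_{\{1,3\}}(T)\le m/2$ at a further cost of at most $m/2$. Repeat the argument with $2$ and $3$ exchanged. We have then halved $m$ at a total cost of at most $7m$. Continuing until $m<1$ annihilates $T$ at cost at most $14m$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:slice}]
We prove by induction on $k$ that $\pr(T)\le R$ implies
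\[\sr(T)\le C_k\,\Phi(T)^{1-\frac1{k-2}}R^{\frac1{k-2}}.\]
For $k=3$, slice rank equals partition rank. Let $k\ge4$, and let $\Phi_0$ be the initial value of $\Phi(T)$. Since $\sr(T)\le\Phi_0$, we may assume $1\le R\le\Phi_0$. Set
\[s=\Phi_0^{1-\frac1{k-2}}R^{\frac1{k-2}}\ge R.\]

Take a partition rank decomposition of $T$. Restrict $V_1$, at cost at most $R$, to annihilate every factor that depends only on the first argument. Now every $T_x$ has partition rank at most $R$, and this remains true under further restrictions.

As long as some $x$ has $m=\Phi(T_x)>s$, annihilate $T_x$ using the induction hypothesis. This costs at most
\[C_{k-1}\,m\,(R/m)^{\frac1{k-3}}\le C_{k-1}\,m\,(R/s)^{\frac1{k-3}}.\]
By Claim~\ref{clm:drop}, it lowers $\Phi(T)$ by at least $m$. The values of $m$ therefore sum to at most $\Phi_0$, and all these steps together cost at most
\[C_{k-1}\,\Phi_0\,(R/s)^{\frac1{k-3}}=C_{k-1}\,s.\]

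When the process stops, $\Phi(T_x)\le s$ for every $x$. Apply Claim~\ref{clm:compress} with $j=2$ and then with $j=3$, at total cost at most $4s$. Claim~\ref{clm:two} now annihilates $T$ at cost at most $28s$. Thus $C_k=C_{k-1}+33$ suffices.
\end{proof}

\section{Approximate duality for $k$ sets}\label{sec:duality}

\paragraph{Additive combinatorics preliminaries.} We use two results from the literature.

\begin{thm}[Doron and Goodman {\cite[Theorem 1.3]{DG}}]\label{thm:DG}
There are absolute constants $C\ge1$ and $0<\alpha\le1/2$ with the following property. If $0<\eta\le1/2$ and $X,Y\subseteq\F_2^n$ satisfy $|\E_{x\in X,y\in Y}(-1)^{\langle x,y\rangle}|\ge\eta$, then $\langle x,y\rangle$ is constant on some $X'\times Y'\subseteq X\times Y$ with
\[\frac{|X'|}{|X|},\ \frac{|Y'|}{|Y|}\ \ge\ 2^{-Cn^{1-\alpha}(\log(1/\eta))^\alpha}.\]
\end{thm}

\begin{thm}[Moshkovitz and Zhu \cite{MZ}]\label{thm:MZ}
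Let $m\ge2$ and $R\ge2$. If an $m$-linear form $T$ over $\F_2$ satisfies $\E(-1)^T\ge2^{-R}$ for uniform inputs, then $\pr(T)\le O_m\big(R(\log R)^{O_m(1)}\big)$.
\end{thm}

\paragraph{Mixing subsets.} For a nonempty subset $B$ of an $\F_2$-space, write $V(B)=\spn(B-B)$. Let $t$ be even. A sum of $t$ independent uniform elements of $B$ then lies in $V(B)$. Call $B$ \emph{$(t,d)$-mixing} if this sum takes each value with probability at most $2^d/|V(B)|$.

Doron and Goodman derive Theorem~\ref{thm:DG} from mixing results. The version that we need follows quickly from the theorem itself.

\begin{lem}\label{lem:mix}
Let $2\le t\le n$ be even, and put $d=(C+3)\,n\,t^{-\alpha/2}$. Every nonempty $B\subseteq\F_2^n$ has a $(t,d)$-mixing subset of size at least $2^{-d}|B|$.
\end{lem}

\begin{proof}
Put $\eta=2^{-n/t}$, $\ell=Cnt^{-\alpha}$ and $g=nt^{-\alpha/2}\ge1$. Fix $b_0\in B$. For $\xi\in V(B)^*$ let $\beta(\xi)=\E_{b\in B}(-1)^{\xi(b-b_0)}$, and let $\Gamma=\{\xi:|\beta(\xi)|\ge\eta\}$.

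Suppose that $|\Gamma|\ge2^{\ell+g+1}$. On at least half of $\Gamma$, the function $\beta$ has a single sign. Apply Theorem~\ref{thm:DG} to that half and to $B-b_0$. We get $B'\subseteq B$ of density at least $2^{-\ell}$, together with at least $2^g$ functionals that are constant on $B'$. Hence $\dim V(B')\le\dim V(B)-g$. Replace $B$ by $B'$ and repeat.

There are at most $n/g$ such steps, so the final set has density at least $2^{-\ell n/g}\ge2^{-d}$. For that set $|\Gamma|<2^{\ell+g+1}$. By Fourier inversion, a $t$-fold sum takes each value with probability at most
\[\frac1{|V(B)|}\sum_\xi\beta(\xi)^t\le\frac{|\Gamma|+2^n\eta^t}{|V(B)|}\le\frac{2^{\ell+g+2}}{|V(B)|}\le\frac{2^d}{|V(B)|}.\qedhere\]
\end{proof}

We also need to choose a part of a partition without losing the bias.

\begin{claim}\label{clm:average}
Suppose that a box of bias at least $\eps$ is partitioned into $N$ boxes and a remainder of density at most $\eps/4$. Then one of these boxes has bias at least $\eps/2$ and density at least $\eps/(4N)$.
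\end{claim}

\begin{proof}
The remainder and the boxes of bias below $\eps/2$ contribute at most $3\eps/4$ to the bias. So the other boxes have total density at least $\eps/4$.
\end{proof}

\paragraph{The degree of a box.} Fix $T$ as in Theorem~\ref{thm:main}, and let $A$ be a box. For $I\subseteq[k]$ and $a\in\prod_{j\notin I}A_j$, let $T_{I,a}$ be the form on $\prod_{i\in I}V(A_i)$ obtained by fixing the other arguments to $a$. It has cut rank at most $n$. We say that $A$ has \emph{degree at most $m$} if $T_{I,a}=0$ for all $|I|>m$ and all $a$. This property passes to sub-boxes, and every box has degree at most $k$.

If $A$ has degree at most $m$ and $|I|=m$, then $T_{I,a}$ does not depend on $a$. Indeed, changing one coordinate $a_j$ changes it by a specialization of a form indexed by $I\cup\{j\}$, and that form is zero. In particular, $T$ is constant on a box of degree at most $0$.

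\begin{lem}[Degree reduction]\label{lem:degree}
Let $1\le m\le k$, and let $A$ have degree at most $m$ and bias at least $\eps$. Put $L=\log(2/\eps)$ and $\theta=\alpha/(2k^2)$. Then $A$ contains a box of degree at most $m-1$, bias at least $\eps/4$ and density at least $2^{-s}$, where
\[s=O_k\big(n^{1-\theta}L^\theta(\log n)^{O_k(1)}\big).\]
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:degree} for $m=k,k-1,\dots,1$. The bias stays at least $\eps/4^k$, so $L$ increases by at most $2k$ in total. The final box has degree at most $0$. The theorem follows with $c=\alpha/2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:degree}]
If $n<2^{k+1}L$, a single point will do, since its density is at least $2^{-kn}$. Otherwise let $t$ be the largest even integer not exceeding $(n/L)^{1/(k+1)}$. Take $d$ from Lemma~\ref{lem:mix}. Note that
\[L\le t^kL\le n/t\le d.\]

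\emph{Step 1: choose mixing sides.} Repeatedly remove a $(t,d)$-mixing subset from $A_j$ by Lemma~\ref{lem:mix}, until at most an $\eps/(4k)$ fraction of $A_j$ remains. This produces at most $4k2^d/\eps$ pieces. Do this for every $j$, and apply Claim~\ref{clm:average} to the products of pieces. We obtain a box $B\subseteq A$ of density $2^{-O_k(d)}$ and bias at least $2^{-L}$, all of whose sides are $(t,d)$-mixing.

For $|I|=m$, write $T_I$ for the form $T_{I,a}$ associated with $B$. It does not depend on $a$.

\emph{Step 2: transfer the bias.} Suppose that $m\ge2$, and fix $I$ of size $m$. Let $S_i$ be a sum of $t$ independent uniform elements of $B_i$, with the $S_i$ independent. Let $x_i$ be uniform in $B_i$, and let $y$ be any random choice of the other arguments, independent of $x_i$ and $S_i$. Since $t$ is even, H\"older's inequality and linearity give
\begin{equation}\label{eq:holder}
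\Big|\E_{x_i,y}(-1)^{T(x_i,y)}\Big|^t\le\E_y\Big(\E_{x_i}(-1)^{T(x_i,y)}\Big)^t=\E_{S_i,y}(-1)^{T(S_i,y)}.
\end{equation}
Applying this once for each $i\in I$ yields
\[\E(-1)^{T_I((S_i)_{i\in I})}\ge2^{-Lt^m}.\]

We now replace the $S_i$ by uniform elements of the spaces $V(B_i)$. Choose $i_0\in I$. With the other arguments fixed, the average over $S_{i_0}$ is a $t$-th power, as in \eqref{eq:holder}, and is therefore nonnegative. By mixing, making all the other $S_i$ uniform loses at most a factor $2^{(m-1)d}$.

With $S_{i_0}$ fixed, the average over those uniform arguments is also nonnegative, because the average of a character over a subspace is $0$ or $1$. So making $S_{i_0}$ uniform loses at most another factor $2^d$. For uniform inputs we conclude that
\[\E(-1)^{T_I}\ge2^{-md-Lt^m}\ge2^{-(k+1)d}.\]

\emph{Step 3: annihilate the top forms.} Theorem~\ref{thm:MZ} gives $\pr(T_I)\le O_k(d(\log n)^{O_k(1)})$. For $m\ge3$, apply Lemma~\ref{lem:slice}. Using $d=O(n)$ and $(k+1)(k-2)\le k^2$, we get
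\[\sr(T_I)\le O_k\Big(n\,(d/n)^{\frac1{k-2}}(\log n)^{O_k(1)}\Big)\le O_k\big(n^{1-\theta}L^\theta(\log n)^{O_k(1)}\big).\]
The same bound holds for $m=2$, where slice rank equals partition rank. It also holds for $m=1$, where the slice rank is at most $1$.

There are at most $2^k$ sets $I$. Intersecting the corresponding subspaces gives $U_j\subseteq V(B_j)$ such that every $T_I$ vanishes on $\prod_{i\in I}U_i$. Their total codimension obeys the same bound.

Partition each $B_j$ by the cosets of $U_j$. Because the $T_I$ do not depend on the fixed arguments, every resulting nonempty box has degree at most $m-1$. Claim~\ref{clm:average} selects one with bias at least $\eps/4$. Since $d$ and $L$ are both $O_k(n^{1-\theta}L^\theta)$, its density in $A$ is as claimed.
\end{proof}

\section{From approximate duality to multiparty protocols}\label{sec:cc}

We now prove Theorem~\ref{thm:cc}, and may assume $r\ge2$. Call two inputs of a player \emph{equivalent} if they induce the same function of the other players' inputs. A $\{0,1\}$-valued function of cut rank at most $r$ has at most $2^r$ equivalence classes for each player.

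\begin{lem}[Large monochromatic boxes]\label{lem:box}
Let $f$ be $\{0,1\}$-valued with cut rank at most $r$, and suppose that no player has two distinct equivalent inputs. Then $f$ is constant on a box of density at least $\delta$, where
\[\log(1/\delta)=O_k\big(r^{1-\theta}(\log r)^{O_k(1)}\big)\]
and $\theta$ is as in Theorem~\ref{thm:main}.
\end{lem}

\begin{proof}
We first find a biased box. Let $S=1-2f$. The functions of $x_j$ obtained by fixing the other arguments of $S$ span a space of dimension at most $r+1$. Choose interpolation points $z_{j,a}\in X_j$ for this space that maximize the absolute value of the evaluation determinant. By Cramer's rule, every $v$ in the space satisfies $v(x)=\sum_au_{j,a}(x)v(z_{j,a})$, where $|u_{j,a}|\le1$. Hence
\[S(x)=\sum_{a_1,\dots,a_k}S(z_{1,a_1},\dots,z_{k,a_k})\prod_ju_{j,a_j}(x_j).\]

Since $\E S^2=1$, one of these products has correlation at least $(r+1)^{-k}$ with $S$ in absolute value. By multilinearity we may replace its factors by $\pm1$-valued functions without lowering this correlation. Their level sets form at most $2^k$ boxes. One of them, $A$, satisfies $|\E[S\,1_A]|\ge(2r+2)^{-k}$. Both the density and the bias of $A$ are at least this large.

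Reducing modulo $2$ does not increase the rank of an integer matrix. Let $W_j$ be the dual of the $\F_2$-span of the functions of $x_j$ obtained by fixing the other arguments of $f$. Evaluation gives a map $\phi_j:X_j\to W_j$ whose image spans $W_j$. It is injective because there are no equivalent inputs. Moreover $f=T(\phi_1,\dots,\phi_k)$ for a multilinear form $T$. The dimensions of the $W_j$ and the cut rank of $T$ are at most $r$. Apply Theorem~\ref{thm:main} to the image of $A$.
\end{proof}

\paragraph{A substitute for rank.} A \emph{weighted expansion} of a nonzero real function $F$ on $\prod X_j$ is a finite expansion
\[F(x)=\sum_{a_1,\dots,a_k}\tau_{a_1,\dots,a_k}\prod_ju_{j,a_j}(x_j),\]
together with weights $w_j(a)>0$ such that $\prod_jw_j(a_j)\ge1$ whenever $\tau_{a_1,\dots,a_k}\ne0$. Its \emph{value} is $\prod_j\sum_aw_j(a)$. Let $\Psi(F)$ be the infimum of these values, and set $\Psi(0)=0$. Passing to a sub-box does not increase $\Psi$. For $F\ne0$ we have
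\[1\le\Psi(F)\le\rk(F)^k,\]
where the upper bound comes from using bases and unit weights.

\begin{lem}[Splitting]\label{lem:split}
Let $F\ne0$ vanish on $A_1\times\dots\times A_k$. Let $F_j$ be obtained by restricting only player $j$ to $A_j$. Then $\Psi(F_j)\le(1-1/k)\Psi(F)$ for some $j$.
\end{lem}

\begin{proof}
Take an expansion of value at most $(1+\eta)\Psi(F)$. For each $j$, process the functions $u_{j,a}$ in order of nonincreasing weight. Whenever one agrees on $A_j$ with a linear combination of earlier functions, subtract that combination from it. Rewriting $F$ in the new functions replaces indices only by indices of equal or greater weight. The weights therefore remain admissible.

Now each $u_{j,a}$ either vanishes on $A_j$ or belongs to a family that is linearly independent on $A_j$. Since $F$ vanishes on the box, every term with a nonzero coefficient has a factor of the first kind.

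Let $q_j$ be the fraction of player $j$'s total weight carried by functions that vanish on $A_j$. Put $\beta_j=\Psi(F_j)/\Psi(F)$. Deleting those functions gives
\[\beta_j\le(1+\eta)(1-q_j).\]
For $\lambda>0$, multiply the weights of all the vanishing functions by $1+\lambda$. Then divide all of player $1$'s weights by $1+\lambda$. The result is still admissible, so
\[(1+\eta)\prod_j(1+\lambda q_j)\ge1+\lambda.\]
Combining the two inequalities and letting $\eta\to0$ gives $\prod_j(1+\lambda(1-\beta_j))\ge1+\lambda$. Letting $\lambda\to0$ gives $\sum_j(1-\beta_j)\ge1$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cc}]
The players maintain a box that contains their input, and stop when $f$ is constant on it. Otherwise, restrict $f$ to the current box and identify equivalent inputs. Let $N\le2^{kr}$ be the product of the numbers of equivalence classes. The quantity
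\[P=\Psi(f)\,\Psi(f-1)\]
lies between $1$ and $(r+1)^{2k}$. Identifying equivalent inputs does not change $P$, and neither $N$ nor $P$ increases on passing to a sub-box.

Lemma~\ref{lem:box} gives a box $\prod A_j$ of density at least $\delta$ on which $f$ has a constant value $b$. Apply Lemma~\ref{lem:split} to $f-b$, and let the player it selects announce whether $x_j\in A_j$. A positive answer multiplies $P$ by at most $1-1/k$. A negative answer multiplies $N$ by at most $1-\delta$.

Every execution therefore has $O_k(\log r)$ positive answers and $O_k(r/\delta)$ negative answers. A leaf is determined by the positions of its positive answers. So the number $\Lambda$ of leaves satisfies
\[\log\Lambda=O_k\big(\log r\cdot\log(r/\delta)\big).\]

It remains to balance the protocol tree in the standard way. The inputs that reach any given node form a box, so the players can test with $k$ bits whether their input reaches it. They test a node that has between one third and two thirds of the leaves below it. They then continue either in its subtree or in the tree with that subtree deleted. This gives
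\[\cc(f)=O(k\log\Lambda)=O_k\big(r^{1-\theta}(\log r)^{O_k(1)}\big).\]
Halving the constant $c$ in $\theta=c/k^2$ absorbs the logarithmic factor.
\end{proof}

\end{document}
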